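\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\kw}[1]{\texttt{#1}}
\newcommand{\un}{\langle\rangle}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\main}{\mathsf{main}}
\newcommand{\aux}{\mathsf{aux}}
\newcommand{\Val}{\mathbf{Val}}
\newcommand{\Sem}{\mathbf{Sem}}
\newcommand{\Sim}{\mathrm{Sim}}
\newcommand{\Refs}{\mathrm{Ref}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\cut}[2]{\lfloor #1\rfloor_{#2}}
\newcommand{\TT}{{\top\!\top}}
\newcommand{\fut}{\sqsupseteq}
\newcommand{\lctx}{\lesssim^{\mathit{ctx}}}
\newcommand{\lciu}{\lesssim^{\mathit{CIU}}}
\newcommand{\llog}{\lesssim^{\mathit{log}}}
\newcommand{\lcpl}{\lesssim^{\mathit{cpl}}}
\newcommand{\Fpure}{\mathbf{F}^{\mu,\oplus}}

\begin{document}

\title{Complete Logical Relations for Probability, State and Concurrency}
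\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Bizjak and Birkedal gave a step-indexed logical relation that coincides with
contextual approximation for a pure polymorphic language with discrete random
choice. We prove this coincidence for a language that also has higher-order
local store, shared-memory concurrency under an angelic or a demonic scheduler,
and an arbitrary family of monotone effects. Continuous sampling, unbounded
conditioning and countable nondeterminism are instances. We then ask whether
couplings can replace biorthogonality without loss of completeness. For
equivalence in the pure discrete language they can. For approximation, and for
equivalence with conditioning, they cannot. Finally, we exhibit two equivalent
probabilistic abstract data types that no relation between their
representations relates.
\end{abstract}

\section{Introduction}

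Reasoning about the equivalence of higher-order probabilistic programs becomes
harder with each effect that their contexts may use. A sound logical relation
gives a way of proving equivalences. A complete one also shows that the model
makes no distinction that a context cannot make.

Bizjak and Birkedal~\cite{BB} proved that logical, CIU and contextual
approximation coincide for $\Fpure$, call-by-value System F with recursive
types and uniform finite choice. They sketched an extension to ground store,
conjectured that higher-order store could be handled too, and left continuous
distributions to future work. Wand et al.~\cite{Wand} obtained a complete
relation for continuous sampling and scoring in an untyped language, and
Aguirre and Birkedal~\cite{AB} combined discrete probability with countable
nondeterminism. Neither language has state. Clutch~\cite{Clutch} provides a
sound logical relation for discrete probability with higher-order store.
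Foxtrot~\cite{Foxtrot} adds concurrency, proves soundness for may-termination,
and leaves must-termination open. For a sequential discrete language with
references, environmental bisimulation is fully abstract~\cite{SV}. We know of
no complete logical relation for probability together with higher-order store,
and of none for higher-order shared-memory concurrency, even without
probability.

In this paper we construct one relation for all of these features and prove
that it coincides with CIU and contextual approximation
(Theorem~\ref{thm:main}). The only assumption on the effects is monotonicity.
In particular, no continuity or measurability is required. The theorem contains
that of~\cite{BB} and settles the two extensions proposed there.

Several ingredients are known. We use stratified worlds~\cite{AhmedPhD},
biorthogonality over worlds~\cite{DNB}, ordinal step-indices~\cite{BBS}, and a
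generic treatment of effects in the spirit of~\cite{JSV,SiVo}. Two further
points need attention. First, the usual biorthogonal lifting compares the
outcomes of whole programs, and this says nothing about a thread that may be
interrupted. We instead take orthogonality with respect to a guarded relation
on single threads. It resembles the thread-wise simulations
of~\cite{BST,Foxtrot}, but it is closed under CIU approximation on the right.
Second, the CIU theorem is false if all well-typed heaps are admitted, so the
worlds must be restricted to heaps that a context can build.

As in~\cite{BB}, completeness relies on the model having access to the
observations made by contexts. One would prefer a lifting that mentions no
contexts, such as the coupling liftings of~\cite{Clutch,Stassen}.
Section~\ref{sec:couplings} investigates this. A coupling-based relation is
complete for equivalence in $\Fpure$, provided that relations are closed under
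equivalence (Theorem~\ref{thm:cpl}). Counterexamples show that the result
extends neither to approximation nor to conditioning, and that the proviso
cannot be removed.

\section{The language}
\label{sec:language}

Fix a set of base types $b$, each with a set of constants. They include
$\mathbf 1$ and $\kw{nat}$, whose numerals start at $1$. \emph{Ground types}
$\theta$ are built from base types with $\times$ and $+$, and
$\kw{bool}=\mathbf 1+\mathbf 1$. Fix also a set of primitive functions $p$
between ground types, including the usual arithmetic.

\begin{definition}
An \emph{effect signature} consists of a complete lattice $\LL$ of
observations, an element $\ok\in\LL$, and a set of operations
$\op:\theta\to\theta'$. Each operation comes with a monotone map
$\den{\op}_c:\LL^{\Val(\theta')}\to\LL$ for every value $c$ of type $\theta$.
\end{definition}

The map $\den{\op}_c$ computes the observation of a program that performs
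$\op\,c$ from the observations of its possible continuations.

\begin{example}\label{ex:effects}
Take $\LL=[0,\infty]$, $\ok=1$, $0\cdot\infty=0$, a base type $\kw{real}$, and
any of the following operations.
\begin{align*}
\den{\kw{rand}}_n(k)&=\tfrac1n\textstyle\sum_{i=1}^n k(i) &
\den{\kw{score}}_r(k)&=|r|\cdot k(\un)\\
\den{\kw{angel}}_{\un}(k)&=\textstyle\sup_n k(n) &
\den{\kw{demon}}_{\un}(k)&=\textstyle\inf_n k(n)
\end{align*}
\[
\den{\kw{sample}}_{\un}(k)=\sup\Big\{\textstyle\int_0^1 g \;\Big|\;
g\text{ Borel and } 0\le g\le k\text{ on }[0,1]\Big\}
\]
\end{example}

Types and terms are given by
\begin{align*}
\tau::={}&\alpha\mid b\mid\tau\times\tau\mid\tau+\tau\mid\tau\to\tau\mid
\forall\alpha.\tau\mid\exists\alpha.\tau\mid\mu\alpha.\tau\mid\kw{ref}\,\tau\\
e::={}&x\mid c\mid p\,e\mid\op\,e\mid\langle e,e\rangle\mid\kw{proj}_i\,e\mid
\kw{inl}\,e\mid\kw{inr}\,e\mid\kw{match}(e,x.e,x.e)\\
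&\mid\lambda x.e\mid e\,e\mid\Lambda.e\mid e[]\mid\kw{pack}\,e\mid
\kw{unpack}\ e\ \kw{as}\ x\ \kw{in}\ e\mid\kw{fold}\,e\mid\kw{unfold}\,e\\
&\mid\ell\mid\kw{ref}\,e\mid{!e}\mid e:=e\mid\kw{cas}(e,e,e)\mid\kw{fork}\,e .
\end{align*}
Values $v$, call-by-value evaluation contexts $E$ and typing are standard, and
follow~\cite{BB} on the common part. References may hold values of any type.
Compare-and-swap acts on $\kw{ref}\,\kw{nat}$ and returns a boolean. The term
$\kw{fork}\,e$ has type $\mathbf 1$ if $e$ is typeable, and it does not
evaluate $e$. We use $\kw{let}$, $\kw{if}$ and sequencing as abbreviations, and
write $\Omega$ for a diverging term.

Locations $\ell$ are natural numbers and occur only at run time. A \emph{store
typing} $\Sigma$ is a finite map from locations to closed types, and a heap $h$
is a finite map from locations to closed values. We write $h:\Sigma$ if the
domains agree and $\Sigma\vdash h(\ell):\Sigma(\ell)$ for all $\ell$.

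\begin{definition}
A store typing $\Sigma$ is \emph{allocatable} if its domain can be listed as
$\ell_1,\dots,\ell_k$ so that, for each $i$, some value $u_i$ has type
$\Sigma(\ell_i)$ under the restriction of $\Sigma$ to
$\ell_1,\dots,\ell_{i-1}$.
\end{definition}

A \emph{thread} $t$ is $\main(e)$ or $\aux(e)$ with $e$ closed. We call $\main$
or $\aux$ its \emph{kind}. A \emph{thread context} $K$ is $\main(E)$ or
$\aux(E)$. A \emph{pool} $T$ is a finite multiset of threads, and $\parallel$
denotes multiset union. A pool is \emph{complete} if it has exactly one main
thread, and it is \emph{$\Sigma$-typed} if the body of each thread has some
type under $\Sigma$.

A deterministic step $(h,t)\to(h_1,U)$ replaces the thread $t$ by the pool $U$.
The \emph{local} steps do not involve the heap. They are
\[
K[e]\to K[e_1]\ \text{ if }e\mapsto e_1,\qquad
K[\kw{fork}\,e]\to K[\un]\parallel\aux(e),\qquad
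\aux(v)\to\emptyset .
\]
Here $\mapsto$ is \emph{pure} reduction, which comprises the $\beta$-rules of
all type formers and the evaluation of primitive functions. The remaining
deterministic steps are the usual atomic rules for $\kw{ref}$, $!$, $:=$ and
$\kw{cas}$. Allocation uses the least location outside the heap.

\section{Observations}
\label{sec:observations}

Let $f$ be an $\LL$-valued function on pairs of a heap and a pool. The effect
of scheduling the thread $t$ once is
\[
S(h,t)(f)=
\begin{cases}
\ok & \text{if } t=\main(v),\\
f(h_1,U) & \text{if } (h,t)\to(h_1,U),\\
\den{\op}_c\big(d\mapsto f(h,K[d])\big) & \text{if } t=K[\op\,c],\\
\bot & \text{otherwise.}
\end{cases}
\]
This is monotone in $f$. Write $f^{T}(h,U)=f(h,U\parallel T)$. For a pool
$T=t_1\parallel\dots\parallel t_q$, let $T_i$ be $T$ without $t_i$. Define
\[
\Phi(f)(h,T)=\bigvee_i S(h,t_i)(f^{T_i})
\qquad\text{or}\qquad
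\Phi(f)(h,T)=\bigwedge_i S(h,t_i)(f^{T_i}),
\]
for the \emph{angelic} and the \emph{demonic} scheduler respectively. We fix
one of the two. The exit of the main thread is scheduled like any other event,
and no fairness is assumed.

The \emph{observation} $P$ is the least fixed point of $\Phi$. Its
approximations, indexed by ordinals, are
\[
P_n=\bigvee_{m<n}\Phi(P_m).
\]
They increase and lie below $P$. Since configurations form a set, they
stabilize, so we can fix an ordinal $\kappa$ with $P_\kappa=P$.

These definitions give the familiar observations in the familiar cases. With
$\kw{rand}$ as the only operation, $P$ is the probability of termination,
maximized or minimized over schedulers. With $\kw{sample}$, $\kw{score}$ and
Borel primitives, each $P_n$ with $n$ finite is a Borel function of the real
constants in the configuration. Monotone convergence then gives $P=P_\omega$,
the usual total weight of terminating runs. Indices beyond $\omega$ are needed
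for operations such as $\kw{demon}$.

\begin{lemma}\label{lem:invisible}
\begin{enumerate}
\item On configurations all of whose locations are allocated, $P$ is invariant
under permutations of locations.
\item If $(h,t)\to(h_1,U)$, then $P(h,t)=P(h_1,U)$.
\item If $t\to U$ is a local step, then $P(h,t\parallel T)=P(h,U\parallel T)$
for all $h$ and $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), prove invariance of $P_n$ under all permutations by induction on $n$.
At an allocation, adjust the permutation so that it matches the two fresh
locations. Item (2) is the equation $P=\Phi(P)$ for a pool with one thread.

For (3), consider first the angelic scheduler. Scheduling $t$ shows
$P(h,U\parallel T)\le P(h,t\parallel T)$. We prove
$P_n(h,t\parallel T)\le P(h,U\parallel T)$ for all $h,T$ by induction on $n$.
Let $m<n$. Scheduling $t$ contributes $P_m(h,U\parallel T)$, which is below the
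bound. Scheduling a thread $t_i$ of $T$ contributes
\[
S(h,t_i)(P_m^{t\parallel T_i})\le S(h,t_i)(P^{U\parallel T_i})
\le P(h,U\parallel T),
\]
where the first inequality is the induction hypothesis.

For the demonic scheduler, scheduling $t$ shows
$P(h,t\parallel T)\le P(h,U\parallel T)$. We prove
$P_n(h,U\parallel T)\le P(h,t\parallel T)$ by induction on $n$. The right side
is the meet of $P(h,U\parallel T)$ and the terms
$S(h,t_i)(P^{t\parallel T_i})$ for $t_i$ in $T$. For $m<n$, the element
$\Phi(P_m)(h,U\parallel T)$ is below the first of these. It is also below
$S(h,t_i)(P_m^{U\parallel T_i})$, and hence below
$S(h,t_i)(P^{t\parallel T_i})$ by the induction hypothesis. \qed
\end{proof}

\section{Logical, CIU and contextual approximation relations}
\label{sec:relations}

Let $e$ and $e'$ be location-free terms of type $\tau$ in context
$\Delta\mid\Gamma$. \emph{Contextual approximation} $e\lctx e'$ holds if
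\[
P(\emptyset,\main(C[e]))\le P(\emptyset,\main(C[e']))
\]
for every location-free context $C$ that turns such terms into closed typed
programs. The hole may lie in the scope of further variables. We write $\cong$
for approximation in both directions.

For $\Sigma$-typed threads of the same kind, write $t\preceq_\Sigma t'$ if
$P(h,t\parallel T)\le P(h,t'\parallel T)$ for every allocatable
$\Sigma_1\supseteq\Sigma$, every $h:\Sigma_1$, and every $\Sigma_1$-typed $T$
with $t\parallel T$ complete. This is a preorder. \emph{CIU approximation}
$e\lciu e'$, after~\cite{MT}, holds if
$K[e\gamma]\preceq_\Sigma K[e'\gamma]$ for every closed instance $\delta$ of
$\Delta$, every allocatable $\Sigma$, every $\Sigma$-typed value substitution
$\gamma$ for $\Gamma\delta$, and every $\Sigma$-typed $K$ accepting
$\tau\delta$.

\subsubsection{Worlds}
By recursion on $n\le\kappa+1$ we define sets $\Sem_n(\sigma)$, for closed
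types $\sigma$, and for $n\le\kappa$ the worlds of index $n$.
\begin{itemize}
\item An element of $\Sem_n(\sigma)$ is a set $A$ of triples $(w,v,v')$, where
$w$ is a world of index $|w|<n$, $v$ is a closed value, and
$\Sigma_w\vdash v':\sigma$. It must be closed under replacing $w$ by any
$w_1\fut w$. We write $\cut Am$ for the set of its triples of index less than
$m$.
\item A world of index $n$ is a triple $w=(n,\Sigma_w,I_w)$. Here $\Sigma_w$ is
allocatable, and $I_w$ is a finite partial bijection between locations whose
pairs carry labels. Its entries have the form $(\ell,\ell',A)$ with
$\ell'\in\mathrm{dom}\,\Sigma_w$ and $A\in\Sem_n(\Sigma_w(\ell'))$.
\item $w_1\fut w$ holds if $|w_1|\le|w|$, $\Sigma_{w_1}\supseteq\Sigma_w$, and
$(\ell,\ell',\cut A{|w_1|})\in I_{w_1}$ whenever $(\ell,\ell',A)\in I_w$.
\end{itemize}
The \emph{semantic types} are the elements of
$\Sem(\sigma)=\Sem_{\kappa+1}(\sigma)$. For $m\le|w|$, the world $\cut wm\fut w$
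is obtained by lowering the index to $m$ and truncating the labels.

Heaps \emph{satisfy} a world, written $(h,h'):w$, if $h':\Sigma_w$ and, for
every $(\ell,\ell',A)\in I_w$, the location $\ell$ is allocated in $h$ and
\[
(\cut wm,h(\ell),h'(\ell'))\in A\qquad\text{for all } m<|w| .
\]
In that case also $(h,h'):\cut wm$ for $m\le |w|$.

Only right-hand components need to be typed. \emph{In every relation below, the
right-hand component is required to be $\Sigma_w$-typed at the evident type.}
These side conditions always follow by weakening and substitution, and we leave
them implicit.

\subsubsection{Related threads}
We define a set $\Ob$ of triples $(w,t,t')$, with $t$ and $t'$ of the same
kind, by recursion on $|w|$. Two pools are \emph{related at $w$} if their
threads can be paired off so that each pair is in $\Ob$ at $w$.

Let $m<|w|$. Write $f\le_{w,m,t}g$ if $f(h_1,U)\le g(h_1',U')$ whenever $U$ has
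as many main threads as the pool $t$ and there is a world $w_2\fut w$ of index
$m$ such that $(h_1,h_1'):w_2$ and $U,U'$ are related at $w_2$. This refers to
$\Ob$ only at index $m$.

Write $\Sim(w,t,t')$ if $t,t'$ have the same kind and, for all $w_1\fut w$,
$m<|w_1|$ and $(h,h'):w_1$,
\[
f\le_{w_1,m,t}g\quad\text{implies}\quad S(h,t)(f)\le S(h',t')(g).
\]

\begin{definition}\label{def:O}
For the angelic scheduler, $(w,t,t')\in\Ob$ if, for all $w_1\fut w$, $m<|w_1|$,
$(h,h'):w_1$ and all $\Sigma_{w_1}$-typed $T'$ with $t'\parallel T'$ complete,
\[
f\le_{w_1,m,t}P^{T'}\quad\text{implies}\quad
S(h,t)(f)\le P(h',t'\parallel T').
\]
For the demonic scheduler, $(w,t,t')\in\Ob$ if $\Sim(w,t,t'')$ for some
$t''\preceq_{\Sigma_w}t'$.
\end{definition}

In the angelic case, one step on the left is compared with the entire future of
the right-hand pool. In the demonic case, the scheduler on the right may choose
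any thread, so we first pass to a thread that can answer step by step. Building
CIU approximation into a definition in this way follows~\cite{Ahmed06,DAB}.
Everything else uses only the next lemma.

\begin{lemma}\label{lem:O}
\begin{enumerate}
\item $\Ob$ is closed under passing to future worlds.
\item $\Sim(w,t,t')$ implies $(w,t,t')\in\Ob$.
\item If $(w,t,t')\in\Ob$ and $t'\preceq_{\Sigma_w}t''$, then
$(w,t,t'')\in\Ob$.
\item If $(h,h'):w$ and the complete pools $T,T'$ are related at $w$, then
$P_{|w|}(h,T)\le P(h',T')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is immediate. In the demonic case, (2) and (3) are reflexivity and
transitivity of $\preceq$. In the angelic case, (2) follows by taking
$g=P^{T'}$, since $S(h',t')(P^{T'})\le P(h',t'\parallel T')$. Item (3) holds
because $t'$ enters the inequalities only through the upper bound
$P(h',t'\parallel T')$.

We prove (4) by induction on $|w|$. Let $t_i$ be paired with $t_i'$, and let
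$m<|w|$. We must show $\Phi(P_m)(h,T)\le P(h',T')$. By (1) and the induction
hypothesis, for any pool $V$ that is related to $T_i$ at $w$,
\begin{equation}\label{eq:ih}
P_m^{T_i}\le_{w,m,t_i}P^{V}.
\end{equation}
Indeed, if $U,U'$ are related at $w_2\fut w$, then so are the complete pools
$U\parallel T_i$ and $U'\parallel V$.

In the angelic case take $V=T_i'$. Definition~\ref{def:O} gives
$S(h,t_i)(P_m^{T_i})\le P(h',T')$ for every $i$, and we take the join.

In the demonic case choose $t_i''\preceq_{\Sigma_w}t_i'$ with
$\Sim(w,t_i,t_i'')$, and let $T''$ be the pool of these threads. Replacing one
thread at a time gives $P(h',T'')\le P(h',T')$. By (2), $T_i$ and $T_i''$ are
related at $w$. So \eqref{eq:ih} and $\Sim(w,t_i,t_i'')$ give
$S(h,t_i)(P_m^{T_i})\le S(h',t_i'')(P^{T_i''})$. Taking the meet over $i$
yields $\Phi(P_m)(h,T)\le P(h',T'')$. \qed
\end{proof}

\subsubsection{Logical relation}
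For $A\in\Sem(\sigma)$ define
\begin{align*}
A^\top&=\{(w,K,K')\mid\forall w_1\fut w.\ \forall(w_1,v,v')\in A.\
(w_1,K[v],K'[v'])\in\Ob\},\\
A^\TT&=\{(w,e,e')\mid\forall w_1\fut w.\ \forall(w_1,K,K')\in A^\top.\
(w_1,K[e],K'[e'])\in\Ob\},\\
\Refs(A)&=\{(w,\ell,\ell')\mid(\ell,\ell',\cut A{|w|})\in I_w\}.
\end{align*}
All three are closed under future worlds. By Lemma~\ref{lem:O}(2),
$(w,\main(-),\main(-))\in A^\top$, since both sides observe $\ok$. Likewise
$(w,\aux(-),\aux(-))\in A^\top$, since both sides step to the empty pool.

An environment $\varphi$ assigns to each type variable a closed type $\sigma$
and an element of $\Sem(\sigma)$. Types are interpreted in
Fig.~\ref{fig:types}.

\begin{figure}[t]
\begin{align*}
\den\alpha\varphi&=\varphi(\alpha)\qquad
\den b\varphi=\{(w,c,c)\}\qquad
\den{\kw{ref}\,\tau}\varphi=\Refs(\den\tau\varphi)\\
\den{\tau_1\times\tau_2}\varphi&=\{(w,\langle v_1,v_2\rangle,
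\langle v_1',v_2'\rangle)\mid(w,v_i,v_i')\in\den{\tau_i}\varphi
\text{ for } i=1,2\}\\
\den{\tau_1+\tau_2}\varphi&=\{(w,\kw{inl}\,v,\kw{inl}\,v')\mid
(w,v,v')\in\den{\tau_1}\varphi\}\\
&\quad\cup\{(w,\kw{inr}\,v,\kw{inr}\,v')\mid(w,v,v')\in\den{\tau_2}\varphi\}\\
\den{\tau_1\to\tau_2}\varphi&=\{(w,u,u')\mid\forall w_1\fut w.\
\forall(w_1,v,v')\in\den{\tau_1}\varphi.\\
&\hspace{9em}(w_1,u\,v,u'\,v')\in(\den{\tau_2}\varphi)^\TT\}\\
\den{\forall\alpha.\tau}\varphi&=\{(w,u,u')\mid\forall\sigma,A\in\Sem(\sigma).\
(w,u[],u'[])\in(\den\tau\varphi[\alpha\mapsto A])^\TT\}\\
\den{\exists\alpha.\tau}\varphi&=\{(w,\kw{pack}\,v,\kw{pack}\,v')\mid
\exists\sigma,A\in\Sem(\sigma).\ (w,v,v')\in\den\tau\varphi[\alpha\mapsto A]\}\\
\den{\mu\alpha.\tau}\varphi&=\{(w,\kw{fold}\,v,\kw{fold}\,v')\mid
\forall m<|w|.\\
&\hspace{9em}(\cut wm,v,v')\in
\den\tau\varphi[\alpha\mapsto\den{\mu\alpha.\tau}\varphi]\}
\end{align*}
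\caption{Semantic types for the full language.}
\label{fig:types}
\end{figure}

By induction on $\tau$, the set $\den\tau\varphi$ is a semantic type, and its
triples of index $n$ depend only on the triples of $\varphi$ of index at most
$n$. The clause for $\mu\alpha.\tau$ therefore refers to itself only at smaller
indices, and it defines a unique set by transfinite recursion. The same
induction gives the substitution property
$\den{\tau[\sigma/\alpha]}\varphi=\den\tau\varphi[\alpha\mapsto\den\sigma\varphi]$.
At ground types the interpretation is equality.

\emph{Logical approximation} $e\llog e'$ holds if
$(w,e\gamma,e'\gamma')\in(\den\tau\varphi)^\TT$ for all $w$, all $\varphi$, and
all substitutions $\gamma,\gamma'$ that are pointwise related by
$\den\Gamma\varphi$ at $w$.

\begin{lemma}\label{lem:rules}
Let $A$ and $B$ be semantic types.
\begin{description}
\item[(ret)] $A\subseteq A^\TT$.
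\item[(bind)] Suppose $(w,e,e')\in A^\TT$, and $(w_1,E[v],E'[v'])\in B^\TT$ for
all $w_1\fut w$ and $(w_1,v,v')\in A$. Then $(w,E[e],E'[e'])\in B^\TT$.
\item[(step)] Suppose $e\mapsto e_1$, $e'\mapsto e_1'$, and
$(w_1,e_1,e_1')\in A^\TT$ for all $w_1\fut w$ with $|w_1|<|w|$. Then
$(w,e,e')\in A^\TT$.
\item[(op)] Let $R$ be a relation on ground values, regarded as a constant
semantic type. Suppose $\den{\op}_c(k)\le\den{\op'}_{c'}(k')$ whenever
$k(d)\le k'(d')$ for all $(d,d')\in R$. Then $(w,\op\,c,\op'\,c')\in R^\TT$.
\item[(heap)] Let $(w,v,v')\in A$ and $(w,\ell,\ell')\in\Refs(A)$. Then
$(w,\kw{ref}\,v,\kw{ref}\,v')\in\Refs(A)^\TT$, $(w,!\ell,!\ell')\in A^\TT$ and
$(w,\ell:=v,\ell':=v')\in\den{\mathbf 1}^\TT$. If $A=\den{\kw{nat}}$, then
$(w,\kw{cas}(\ell,a,b),\kw{cas}(\ell',a,b))\in\den{\kw{bool}}^\TT$ for all
numerals $a,b$.
\item[(fork)] If $(w,e,e')\in A^\TT$, then
$(w,\kw{fork}\,e,\kw{fork}\,e')\in\den{\mathbf 1}^\TT$.
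\end{description}
\end{lemma}

\begin{proof}
Rule (ret) follows from the definitions. For (bind), if $(w_1,K,K')\in B^\top$
with $w_1\fut w$, then the second hypothesis puts $(w_1,K\circ E,K'\circ E')$
in $A^\top$, and the first hypothesis applies.

For the other rules we use Lemma~\ref{lem:O}(2). Fix $w_1\fut w$, contexts
$K,K'$ related at $w_1$ at the result type, $m<|w_1|$, heaps $(h,h'):w_1$, and
functions $f\le_{w_1,m,t}g$, where $t$ and $t'$ are the two expressions plugged
into $K$ and $K'$. We must show $S(h,t)(f)\le S(h',t')(g)$. Put
$w_2=\cut{w_1}m$, so that $(h,h'):w_2$.

For (op), the threads $K[d]$ and $K'[d']$ are related at $w_2$ when
$(d,d')\in R$. Hence $f(h,K[d])\le g(h',K'[d'])$, and the hypothesis applies.

In all remaining cases both threads take a deterministic step. It then suffices
to find a future world of $w_1$ of index $m$ that the new heaps satisfy and at
which the new pools are related.
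\begin{itemize}
\item For (step), use $w_2$ and the hypothesis.
\item For (fork), use $w_2$. The threads $K[\un],K'[\un]$ are related, and so
are $\aux(e),\aux(e')$.
\item For a read, use $w_2$. Heap satisfaction gives
$(w_2,h(\ell),h'(\ell'))\in A$.
\item For a write, use $w_2$. The new contents are related by $A$ at all future
worlds of $w$. No other entry of $I_{w_2}$ is affected, since it is a partial
bijection.
\item For $\kw{cas}$, the contents are equal numerals, so both sides take the
same branch and return the same boolean. Continue as for a write.
\item For an allocation, let $\ell_0,\ell_0'$ be the new locations and let
$A\in\Sem(\sigma)$. By heap satisfaction, neither location occurs on its side
of $w_2$. Extend $w_2$ by $\ell_0':\sigma$ and by $(\ell_0,\ell_0',\cut Am)$.
The new store typing is allocatable, as witnessed by $v'$. The new heaps
satisfy this world because semantic types are closed under future worlds, and
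$\Refs(A)$ relates $\ell_0$ and $\ell_0'$ in it. \qed
\end{itemize}
\end{proof}

\begin{proposition}[Fundamental property]\label{prop:fund}
The relation $\llog$ is closed under every term-forming rule. In particular it
is reflexive.
\end{proposition}

\begin{proof}
Variables and constants follow from (ret). For a term former that evaluates
operands, repeated use of (bind) reduces us to operands that are related
values. The cases are then as follows.

Pairs, injections, $\kw{pack}$ and $\kw{fold}$ follow from (ret) and
Fig.~\ref{fig:types}. The last two also use the substitution property, and
$\kw{fold}$ uses closure under future worlds. Application and type application
are instances of the clauses for $\to$ and $\forall$, the latter with
$A=\den\sigma\varphi$ and the substitution property.

Projections and primitive functions follow from (step) and (ret). So does
$\kw{unfold}$, because $w_1\fut\cut w{|w_1|}$ whenever $w_1\fut w$. For
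$\kw{match}$ and $\kw{unpack}$, use (step) and the hypothesis on the body, with
$\gamma,\gamma'$ extended by the related components. For $\kw{unpack}$, also
extend $\varphi$ by the witness. This does not change the interpretation of
$\Gamma$ or of the result type, in which the new variable is not free.

For $\lambda$ and $\Lambda$, use (ret). The clause of Fig.~\ref{fig:types} is
verified by (step) and the hypothesis on the body. Operations follow from (op)
with $R$ the identity, where the premise is monotonicity of $\den{\op}_c$. The
remaining formers are (heap) and (fork). \qed
\end{proof}

\begin{theorem}[CIU theorem]\label{thm:main}
For every effect signature and for either scheduler,
\[
{\llog}\;=\;{\lciu}\;=\;{\lctx}.
\]
The same holds if references, $\kw{fork}$, or both are omitted from the
language.
\end{theorem}

\begin{proof}
\emph{$\llog$ is contained in $\lctx$.} The relation $\llog$ is preserved by
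adding unused variables. By Proposition~\ref{prop:fund}, $e\llog e'$ therefore
gives $C[e]\llog C[e']$. Take $w=(\kappa,\emptyset,\emptyset)$ and the related
contexts $\main(-)$. Then $(w,\main(C[e]),\main(C[e']))\in\Ob$, and
Lemma~\ref{lem:O}(4) applies to the empty heaps. Since $P_\kappa=P$, this is
the required inequality.

\emph{$\lctx$ is contained in $\lciu$.} Let $\delta$, $\gamma$, $K$, an
allocatable $\Sigma_1$, a heap $h:\Sigma_1$ and a pool $T$ be given as in the
definitions of $\lciu$ and $\preceq$. Let $\ell_1,\dots,\ell_k$ and
$u_1,\dots,u_k$ witness that $\Sigma_1$ is allocatable, and let $\Gamma$
declare $x_1,\dots,x_r$. For a fresh variable $z$, write
\[
K\big[z[]\cdots[]\ \gamma(x_1)\cdots\gamma(x_r)\,\un\big]\parallel T
=\main(a_0)\parallel\aux(a_1)\parallel\dots\parallel\aux(a_q),
\]
with one type application for each variable of $\Delta$. Let $C$ be the context
\begin{align*}
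&\kw{let}\ z=\Lambda.\cdots\Lambda.\lambda x_1.\cdots\lambda x_r.\lambda\_.\,[-]\
\kw{in}\\
&\kw{let}\ y_1=\kw{ref}\,u_1\ \kw{in}\cdots\kw{let}\ y_k=\kw{ref}\,u_k\ \kw{in}\\
&y_1:=h(\ell_1);\ \dots;\ y_k:=h(\ell_k);\
\kw{fork}\,a_1;\ \dots;\ \kw{fork}\,a_q;\ a_0
\end{align*}
with each $\ell_i$ replaced by $y_i$ throughout. It is location-free and well
typed, since $u_i$ mentions only $y_1,\dots,y_{i-1}$.

Up to the first fork, $C[e]$ runs as a single thread and builds $h$, up to a
renaming of locations. From there, local steps lead to the pool
$K[e\gamma]\parallel T$. By Lemma~\ref{lem:invisible},
\[
P(\emptyset,\main(C[e]))=P(h,K[e\gamma]\parallel T).
\]
The same holds for $e'$, which proves the inclusion.

\emph{$\lciu$ is contained in $\llog$.} Let $\gamma,\gamma'$ be related at $w$,
and let $(w_1,K,K')\in(\den\tau\varphi)^\top$ with $w_1\fut w$. By reflexivity
of $\llog$, we have $(w_1,K[e\gamma],K'[e\gamma'])\in\Ob$. The right-hand data
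are typed under the allocatable $\Sigma_{w_1}$, so $e\lciu e'$ gives
$K'[e\gamma']\preceq_{\Sigma_{w_1}}K'[e'\gamma']$. Now apply
Lemma~\ref{lem:O}(3).

Without references, take all heaps, $\Sigma_w$ and $I_w$ to be empty. Without
$\kw{fork}$, admit no auxiliary threads. The proof is otherwise unchanged. \qed
\end{proof}

\section{Examples}

\subsubsection{Why heaps must be allocatable}
Let $\tau_0=\mu\alpha.\kw{ref}\,\alpha$. A value of type $\tau_0$ has the form
$\kw{fold}\,\ell$ with $\Sigma(\ell)=\tau_0$. An allocatable $\Sigma$ has no
such location, since the first one in its list would need an earlier one. Hence
$\lambda x.\un$ and $\lambda x.\Omega$ are vacuously related at
$\tau_0\to\mathbf 1$ in both directions. By Theorem~\ref{thm:main} they are
contextually equivalent. Yet if $\ok\neq\bot$, the well-typed heap
$\{\ell\mapsto\kw{fold}\,\ell\}$ and the context $[-]\,(\kw{fold}\,\ell)$
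separate them. So the CIU theorem fails when all well-typed heaps are admitted.

\subsubsection{A shared random register}
Consider, at type
$\exists\alpha.(\mathbf 1\to\alpha)\times(\alpha\to\mathbf 1)\times(\alpha\to\kw{real})$,
the packages
\begin{align*}
M&=\kw{pack}\,\langle\lambda\_.\,\kw{ref}(\lambda\_.0),\
\lambda x.\,\kw{let}\ r=\kw{sample}\,\un\ \kw{in}\ x:=(\lambda\_.r),\
\lambda x.\,(!x)\,\un\rangle,\\
M'&=\kw{pack}\,\langle\lambda\_.\,\kw{ref}\,1,\
\lambda x.\,\kw{let}\ r=\kw{sample}\,\un\ \kw{in}\ x:=r,\
\lambda x.\,1-{!x}\rangle .
\end{align*}
Let $B=\{(w,\lambda\_.r,1-r)\mid r\in\mathbb R\}$, and interpret $\alpha$ by
$\Refs(B)$. We use (step) and (bind) throughout.

The first components are related by (heap). For the second, (op) applies with
$R=\{(r,1-r)\mid r\in[0,1]\}$, since reflection preserves the lower integral.
The values then written are related by $B$. For the third, (heap) yields
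$\lambda\_.r$ and $1-r$, and one pure step on each side returns $r$. The
converse is proved with the opposite relations. Thus $M\cong M'$ against
concurrent clients under either scheduler, whatever other effects those clients
use.

\section{Couplings in place of biorthogonality}
\label{sec:couplings}

We now return to $\Fpure$. There are no references or forks, the base types are
$\mathbf 1$ and $\kw{nat}$, the only operation is $\kw{rand}$, and there are
countably many terms. Write $P(e)$ for the probability of termination and
$e_1\oplus e_2$ for fair choice. Let $D_j(e)(v)$ be the probability that $e$
reaches the value $v$ in exactly $j$ steps, and put $D=\sum_jD_j$. Since $E[e]$
first evaluates $e$,
\begin{equation}\label{eq:bind}
D_j(E[e])=\sum_{i\le j}\sum_vD_i(e)(v)\,D_{j-i}(E[v]),\qquad
D(E[e])=\sum_vD(e)(v)\,D(E[v]).
\end{equation}

Worlds are now just natural numbers, so a semantic type is a decreasing
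sequence of relations $A(n)$. A relation is \emph{saturated} if it is closed
under replacing the right component by a contextually equivalent one.

\begin{definition}
The \emph{coupling lifting} $A^c(n)$ consists of the pairs $(e,e')$ for which
there are weights $\omega(j,v,v')\ge0$, for $0\le j\le n$, such that
\[
\sum_{v'}\omega(j,v,v')=D_j(e)(v),\qquad
\sum_{j,v}\omega(j,v,v')\le D(e')(v'),
\]
and $(v,v')\in A(n-j)$ whenever $\omega(j,v,v')>0$.
\end{definition}

The relation $\lcpl$ is defined like $\llog$, with three changes. We use $A^c$
in place of $A^\TT$. Type variables range over saturated semantic types, as
in~\cite{Ahmed06}. Finally, the clause for $\exists\alpha.\tau$ is replaced by
its saturation.

The key fact is that equivalent terms have the same distribution on equivalence
classes. For a simply typed language this follows from the full abstraction
theorem of Crubill\'e and Dal Lago~\cite{CDL}. Their idea of running several
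tests on one value gives a direct proof here.

\begin{lemma}\label{lem:classes}
If $e\cong e'$ are closed terms of type $\tau$, then $D(e)(X)=D(e')(X)$ for
every $\cong$-class $X$ of values of type $\tau$.
\end{lemma}

\begin{proof}
Enumerate the evaluation contexts $E_1,E_2,\dots$ that accept $\tau$, and put
$\Theta(v)=(P(E_i[v]))_i\in[0,1]^{\mathbb N}$. By the CIU theorem, the fibres
of $\Theta$ are the $\cong$-classes.

The context $(\lambda x.\,E_i[x];E_j[x])\,[-]$ multiplies coordinates $i$ and
$j$, and the empty context gives the constant $1$. So every monomial in the
coordinates of $\Theta(v)$ equals $P(E[v])$ for some $E$. By \eqref{eq:bind},
its integrals against $D(e)$ and $D(e')$ are $P(E[e])$ and $P(E[e'])$, which
agree. The two image measures on the compact metrizable space
$[0,1]^{\mathbb N}$ thus agree on polynomials. By the Stone--Weierstrass
theorem they agree on continuous functions, so they are equal. Now evaluate
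them at a point. \qed
\end{proof}

\begin{lemma}\label{lem:sat}
If $A$ is saturated, so is $A^c$. Every $\den\tau\varphi$ is saturated.
\end{lemma}

\begin{proof}
Let $\omega$ witness $(e,e')\in A^c(n)$, and let $e'\cong e''$. Write $[v'']$
for the class of $v''$, and put
\[
\omega'(j,v,v'')=\frac{D(e'')(v'')}{D(e'')([v''])}
\sum_{v'\in[v'']}\omega(j,v,v'),
\]
with $0/0=0$. By Lemma~\ref{lem:classes}, $\omega$ puts at most
$D(e'')([v''])$ on the class $[v'']$. This gives both marginal conditions for
$\omega'$. The support condition holds because $A$ is saturated.

The second claim is proved by induction on $\tau$, with an inner induction on
the index for $\mu$. Equivalent constants are equal. Equivalent pairs,
injections and folds have the same constructor and equivalent components, as
the corresponding eliminations show. For $\to$ and $\forall$, equivalent values
have equivalent applications, so the first claim applies. Variables and
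$\exists$ are saturated by definition. \qed
\end{proof}

\begin{theorem}\label{thm:cpl}
In $\Fpure$ we have ${\cong}\subseteq{\lcpl}\subseteq{\lctx}$. Hence
$e\cong e'$ if and only if $e\lcpl e'$ and $e'\lcpl e$.
\end{theorem}

\begin{proof}
We first check the rules of Lemma~\ref{lem:rules} that concern this language.
For (ret) use a point mass. For (step) shift $j$ by one. For $\kw{rand}\,c$
against itself use the diagonal coupling.

For (bind), let $\omega$ witness $(e,e')\in A^c(n)$. For each $(i,v,v')$ in its
support, let $\omega_{i,v,v'}$ witness $(E[v],E'[v'])\in B^c(n-i)$. Then
\[
(j,u,u')\mapsto\sum_{i\le j}\sum_{v,v'}\omega(i,v,v')\,
\omega_{i,v,v'}(j-i,u,u')
\]
has the required marginals by \eqref{eq:bind}, and its support at $j$ lies in
$B(n-j)$.

The proof of Proposition~\ref{prop:fund} now goes through. Lemma~\ref{lem:sat}
allows type variables to be instantiated by $\den\sigma\varphi$. In the case of
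$\kw{unpack}$, the right-hand package is only equivalent to one that has a
witness. We argue as before for the latter, and then apply Lemma~\ref{lem:sat}
at the result type.

If closed terms are related at every index $n$, then
$\sum_{j\le n}\sum_vD_j(e)(v)\le P(e')$ for all $n$, so $P(e)\le P(e')$.
Together with compatibility this gives ${\lcpl}\subseteq{\lctx}$.

Finally let $e\cong e'$, and let $\gamma,\gamma'$ be related at $n$.
Reflexivity gives $(e\gamma,e\gamma')\in(\den\tau\varphi)^c(n)$. Since
$e\gamma'\cong e'\gamma'$, Lemma~\ref{lem:sat} gives $e\lcpl e'$. \qed
\end{proof}

\subsubsection{Approximation and conditioning}
We would like to have ${\lcpl}={\lctx}$, and to have it for richer languages.
Neither is possible, however the relations on values are chosen. Say that $e$
is \emph{coupled below} $e'$ if some measure supported on pairs $v\lctx v'$ has
first marginal $D(e)$ and second marginal at most $D(e')$.

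Let $s_p:\mathbf 1\to\mathbf 1$ be a function value each call of which returns
$\un$ with total weight $p$. For every evaluation context $E$ there are
$c_n\in[0,\infty]$, independent of $p$, such that
\begin{equation}\label{eq:series}
P(E[s_p])=\textstyle\sum_{n\ge 0}c_n\,p^n .
\end{equation}
To see this, treat the function as an opaque constant that returns $\un$, and
let $c_n$ be the weight of the terminating runs that call it exactly $n$ times.

The first example below is a known obstacle to applicative
similarity~\cite{CDL,CDSV}. The second adapts the classical discrete solutions
of the lognormal moment problem~\cite{Leipnik}.

\begin{proposition}\label{prop:limits}
\begin{enumerate}
\item In $\Fpure$ there are terms $e\lctx e'$ such that $e$ is not coupled
below $e'$.
\item In $\Fpure$ extended with real arithmetic and $\kw{score}$, there are
terms $e_0\cong e_1$ such that $e_0$ is not coupled below $e_1$.
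\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take $s_0=\lambda\_.\Omega$, $s_1=\lambda\_.\un$ and
$s_{1/2}=\lambda\_.(\un\oplus\Omega)$. The series \eqref{eq:series} is convex
in $p$, so the CIU theorem gives $s_{1/2}\lctx s_0\oplus s_1$. A coupling would
have to put mass $\frac12$ on $(s_{1/2},s_0)$, but $s_{1/2}\not\lctx s_0$.

(2) Take $s_p=\lambda\_.\,\kw{score}\,p$. For $i\in\{0,1\}$, let $e_i$ return
$s_{2^k}$ with weight $2^{-k(k+1)/2}$ for each integer $k\equiv i\pmod 2$. This
can be programmed by drawing $k$ geometrically and correcting the weight with
$\kw{score}$. By \eqref{eq:series}, $P(E[e_i])=\sum_nc_nM_i(n)$, where
\[
M_i(n)=\sum_{k\equiv i\ (\mathrm{mod}\ 2)}2^{k(2n-1-k)/2}<\infty .
\]
The involution $k\mapsto2n-1-k$ preserves the summand and changes the parity of
$k$. Hence $M_0(n)=M_1(n)$ for all $n$, and $e_0\cong e_1$ by
Theorem~\ref{thm:main}. If $s_{2^k}\lctx s_{2^{k'}}$ with $k$ even and $k'$
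odd, then $k<k'$. A coupling would therefore give $M_0(1)<M_1(1)$, which is
false. \qed
\end{proof}

Related difficulties with local state and with continuous sampling are
discussed in~\cite{SV,Clutch} and~\cite{BCDG}.

\subsubsection{Existential types}
It remains to ask whether saturation is needed. In deterministic languages,
equivalent packages need not have a witnessing relation~\cite{Pitts,SP}. Such
examples do not transfer automatically, because probabilistic contexts make
more distinctions. The following one uses probability essentially.

Let $\tau=(\alpha\to\alpha)\to\kw{bool}$. For $m\in\{2,3\}$ define
\[
G_m=\lambda x.\ \kw{let}\ a=\kw{rand}\,m\ \kw{in}\ \kw{let}\ b=x\,a\ \kw{in}\
\kw{if}\ a=b\ \kw{then}\ \kw{true}\ \kw{else}\ q_m ,
\]
where $q_2=\kw{false}$ and $q_3$ is a coin that is true with probability
$\frac14$. The biases are chosen so that, for any fixed $b\in\{1,\dots,m\}$ and
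uniform $a$, the conditional returns a fair coin.

\begin{theorem}\label{thm:ex}
We have $\kw{pack}\,G_2\cong\kw{pack}\,G_3$ at type $\exists\alpha.\tau$.
However, for all sufficiently large $N$, no decreasing sequence $A$, saturated
or not, satisfies
\[
(G_2,G_3)\in\den\tau[\alpha\mapsto A](2N).
\]
This holds both for the coupling lifting and for the biorthogonal lifting
of~\cite{BB}.
\end{theorem}

\begin{proof}
\emph{Equivalence.} Extend the language by a base type $\alpha$, whose
constants are names $\nu$ and which has no primitive functions. Add a constant
$G:\tau$ and evaluation frames $\mathsf{chk}_\nu[-]$ from $\alpha$ to
$\kw{bool}$, with the rules
\[
G\,v\to\mathsf{chk}_\nu[v\,\nu],\qquad
\mathsf{chk}_\nu[\nu]\to\kw{true},\qquad
\mathsf{chk}_\nu[\nu']\to\kw{true}\oplus\kw{false},
\]
where $\nu$ is fresh in the first rule and $\nu'\neq\nu$ in the last. For an
evaluation context $E$ of $\Fpure$ accepting $\exists\alpha.\tau$, the term
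$E[\kw{pack}\,G]$ is well typed. Along its runs, frames are created in
evaluation position and never copied, and each frame returns a boolean. So
every name occurs only inside its own frame.

Realize a term of the extended language at random as follows. Replace $G$ by
$G_m$, replace the names by independent uniform elements of $\{1,\dots,m\}$,
and replace each frame by the corresponding pending $\kw{let}\ b$ of $G_m$.
Each step of the extended language is then matched by a nonempty finite block
of steps of the realization, and the result is distributed as a random
realization of the successor. There are three cases to check.
\begin{itemize}
\item By typing, ordinary steps never inspect a name, so they commute with
realization.
\item A call of $G$ draws a new independent uniform element.
\item The return of $\mathsf{chk}_\nu[\nu]$ gives $\kw{true}$. At the return of
$\mathsf{chk}_\nu[\nu']$, the name $\nu$ occurs nowhere else. Averaging over
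its value gives a fair coin that is independent of all other names.
\end{itemize}
A term is a value exactly when its realization is. So $P(E[\kw{pack}\,G_m])$
equals the termination probability of $E[\kw{pack}\,G]$, which does not depend
on $m$. The CIU theorem gives the equivalence.

\emph{Absence of a witness.} Suppose $A$ is a witness at index $2N$. The typing
of $G_3$ forces its right-hand type to be $\kw{nat}$. For $a\in\{1,2\}$, put
$Y_a=\{a'\mid(a,a')\in A(N)\}$. For $Z\subseteq\{1,2\}$, let $X_Z$ be the
function that first performs $N$ unfold-fold reductions, then returns its
argument if that lies in $Z$, and otherwise fails to return. Apart from those
$N$ reductions, $G_2\,X_Z$ needs only a bounded number of steps on its
terminating runs. For large $N$ these runs therefore finish within $2N$ steps.

Let $X'$ be a function with the following property: for all $a\in Z$ and
$a'\in Y_a$, the term $X'a'$ reduces deterministically to an element of $Y_a$.
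Then $(X_Z,X')$ is related at $\alpha\to\alpha$ and index $2N$. Indeed, let
$j\le2N$ and $(a,a')\in A(j)$. If $j<N$ or $a\notin Z$, the left side cannot
return within $j$ steps, and there is nothing to prove. Otherwise $a'\in Y_a$,
so the two results are related in $A(N)$. This suffices, because the remaining
index is at most $j-N\le N$. The argument applies to both liftings, since both
count unfold-fold reductions.

It follows that $G_2\,X_Z$ and $G_3\,X'$ are related at $\kw{bool}$ and index
$2N$. For either lifting, the first is then at most as likely as the second to
terminate, and at most as likely to return $\kw{true}$.

If some $c$ lies in $Y_1\cap Y_2$, take $Z=\{1,2\}$ and $X'=\lambda\_.c$. Then
$G_2\,X_Z$ returns $\kw{true}$ with probability $1$, while $G_3\,X'$ does so
with probability at most $\frac12$. This is a contradiction.

Otherwise $Y_1$ and $Y_2$ are disjoint, so some $Y_a$ contains at most one of
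$1,2,3$. Take $Z=\{a\}$. Let $X'$ diverge on $\{1,2,3\}\setminus Y_a$ and
return a fixed element of $Y_a$ elsewhere. If $Y_a$ is empty, let it diverge
everywhere. Then $G_2\,X_Z$ terminates with probability $\frac12$, while
$G_3\,X'$ terminates with probability at most $\frac13$. This is again a
contradiction. \qed
\end{proof}

\begin{remark}
Without saturation, Theorem~\ref{thm:cpl} fails even at types that do not
contain $\exists$. The terms $p_m=\Lambda.\lambda k.\,k[]\,G_m$ of type
$\forall\beta.(\forall\alpha.\tau\to\beta)\to\beta$ are equivalent. Indeed,
$p_m$ is one pure reduction away from
$\Lambda.\lambda k.\,\kw{unpack}\ (\kw{pack}\,G_m)\ \kw{as}\ x\ \kw{in}\ k[]\,x$,
and Theorem~\ref{thm:ex} applies. Now interpret $\beta$ by the unsaturated
clause for $\exists\alpha.\tau$, and supply the self-related argument
$k=\Lambda.\lambda x.\kw{pack}\,x$. If $p_2$ and $p_3$ were related at every
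index, then $G_2$ and $G_3$ would have a witness at every index.
\end{remark}

\section{Conclusion}

Logical, CIU and contextual approximation coincide for a polymorphic language
with recursive types, higher-order store, concurrency and arbitrary monotone
effects. In the pure discrete fragment, couplings suffice to characterize
equivalence. The counterexamples show that this does not extend to
approximation or to conditioning, and that equivalent packages may have no
witness.

Our results do not cover fair schedulers, or operations that take computations
as arguments, such as nested inference. As with other biorthogonal models,
completeness does not mean that the rules of Lemma~\ref{lem:rules} alone derive
every equivalence. Combining the present model with the richer invariants and
proof rules of~\cite{Foxtrot} is a natural next step.

\end{document}
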